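\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\parhead}[1]{\par\medskip\noindent\textbf{#1}\enspace}
\begin{document}
\begin{frontmatter}
\title{Sharp rate and limit law for the exogenous rate of nearly unstable heavy-tailed Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For a nearly unstable Hawkes process with a power-law kernel of tail index $\gamma\in(1/2,1)$, Herrera-Mar\'in proved that the maximum likelihood estimator of the exogenous rate is consistent, at a random rate of unknown order that carries an iterated logarithm. We show that the observed information has exact order $T^\gamma$ and identify its random limit as an explicit functional of the scaling limit. The estimator is asymptotically mixed normal and efficient at rate $T^{\gamma/2}$, its studentised version is asymptotically standard normal, and we obtain its joint limit law with the estimated distance to criticality. These results extend to every bounded regularly varying kernel with $\gamma\in(0,1)$. On a fixed window away from the start they hold on the event that the limiting information is positive. This event has probability one if $\gamma\le1/2$. If $\gamma>1/2$, its complement has positive probability, exponentially small in the window length. Finally, on the same event, a stationary record without its pre-sample history determines both the exogenous rate and the relative distance to criticality, although the latter cannot be learned after an empty start.
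\end{abstract}
\begin{keyword}
Hawkes processes \sep nearly unstable processes \sep local asymptotic mixed normality \sep boundary layer \sep rough Volterra processes
\MSC[2020] 60G55 \sep 62M09 \sep 62F12
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

A linear Hawkes process with known kernel shape $g$ has two parameters, the exogenous rate $\mu$ and the branching ratio $\rho$. Herrera-Mar\'in \cite{HM} studied their estimation from a record of length $T$ in the regime of Jaisson and Rosenbaum \cite{JR}, where
\[
g(t)=\gamma(1+t)^{-1-\gamma},\quad \tfrac12<\gamma<1,\qquad \mu_T=bT^{\gamma-1},\qquad 1-\rho_T=\kappa T^{-\gamma}.
\]
We call this $g$ the Omori kernel; our $b,\kappa$ are the $\mu^*,\lambda^*$ of \cite{HM}. The main theorem of that paper \cite[Theorem~5.8]{HM} concerns the joint maximum likelihood estimator after an empty start. It states that
\begin{equation}\label{eq:old}
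\Big(\frac{Q_T}{\log\log Q_T}\Big)^{1/2}\Big(\frac{\hat\mu_T}{\mu_T}-1\Big)=O_P(1),\qquad \frac{1-\hat\rho_T}{1-\rho_T}=O_P(1),
\end{equation}
where the observed information $Q_T=\mu_T^2\int_0^T\dd t/\lambda(t)$ diverges at an undetermined speed. Four questions are left open there: the scale of the information, a Gaussian limit, the probability of learning $\mu$ on a fixed window, and the information in a stationary record alone. We address all four, for regularly varying kernels of any index $\gamma\in(0,1)$. In this introduction we describe the results for the Omori kernel.

The first result identifies the information. Let $\xi$ be the limit of the counting measure when time is divided by $T$ and mass by $T^{2\gamma}$. We prove (Theorem~\ref{thm:layer}) that
\[
\frac{Q_T}{T^\gamma}\Rightarrow b^2J,\qquad J=\int_0^1\frac{\dd u}{b+\gamma\int_{x<u}(u-x)^{-1-\gamma}\,\xi(\dd x)},
\]
with $1/\infty=0$. For $\gamma>1/2$ the measure $\xi$ has a continuous density $V$, the rough square-root process, and only the zeros of $V$ contribute to $J$. At such a time the Hawkes intensity is a finite multiple of $\mu_T$, and this multiple can be read off the macroscopic past.

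The second and main result replaces \eqref{eq:old} by a limit theorem (Theorem~\ref{thm:main}). After an empty start, $J>0$ almost surely and, jointly,
\[
T^{\gamma/2}\Big(\frac{\hat\mu_T}{\mu_T}-1\Big)\Rightarrow\frac{\NN}{b\sqrt J},\qquad
\frac{1-\hat\rho_T}{1-\rho_T}\Rightarrow\frac{\big(b-\int_0^1(1-x)^{-\gamma}\xi(\dd x)\big)^+}{\kappa\,\xi(0,1]},
\]
where $\NN$ is standard normal and independent of $\xi$. In particular $Q_T^{1/2}(\hat\mu_T/\mu_T-1)\Rightarrow\NN$, as the simulations in \cite{HM} suggested. Neither the rate nor the limit law can be improved, even if $\rho_T$ is known (Theorem~\ref{thm:opt}).

The third result concerns windows observed after a burn-in, where the limit theorem holds on the event $\{J>0\}$. This event is almost sure precisely when $\gamma\le1/2$. For $\gamma>1/2$ its complement has probability of exponential order in the window length (Theorem~\ref{thm:prob}). After a finite burn-in, $J>0$ if and only if $V$ vanishes somewhere in the window (Theorem~\ref{thm:dich}). The observed information is therefore either of order $T^\gamma$ or bounded.

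The fourth result concerns a stationary record whose past is hidden. On $\{J>0\}$, both $\mu_T$ and $1-\rho_T$ can be estimated consistently in relative terms (Theorem~\ref{thm:stat}). Thus the impossibility of learning the distance to criticality, proved in \cite[Corollary~2.3]{HM} for finite burn-in, does not extend to stationary records.

\parhead{Related work.} The macroscopic limit is due to \cite{JR} for $\gamma>1/2$ and to \cite{JuR} for $\gamma\le1/2$; see also \cite{AJ,HXZ,Zit}. We include a short proof in the form we need. The atom of $V$ at zero was found in \cite{FGW,BJ}, and its link with the exogenous information is the idea of \cite{HM}. Our barrier in Lemma~\ref{lem:barrier} is of Keller--Osserman type and is a prelimit relative of the comparison arguments in \cite{FGW}. A history functional with a singular weight of the same type as ours, together with fractional comparison functions for it, appears in \cite{XZ}. That paper, like \cite{Huber,Neuman}, is about pathwise nonuniqueness of the limit equation. Likelihood theory for ergodic Hawkes processes is developed in \cite{CY}. Nonstandard limits for near-critical estimators are classical for autoregressions \cite{Phillips} and branching processes \cite{WW,Overbeck}. We obtain mixed normality by the change-of-measure argument of Le Cam and Jeganathan \cite{Jeg,LCY}.

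\section{The nearly unstable regime}\label{sec:regime}

Throughout, $g$ is a bounded probability density on $(0,\infty)$, regularly varying at infinity with index $-1-\gamma$, where $\gamma\in(0,1)$. Put $n=n_T=1/\int_T^\infty g$, so that $n\sim T^\gamma$ for the Omori kernel. The process $N$ has intensity $\lambda(t)=\mu_T+\rho_T\int_{s<t}g(t-s)N(\dd s)$, where
\begin{equation}\label{eq:scaling}
\mu_T=\frac{b_Tn}{T},\qquad 1-\rho_T=\frac{\kappa_T}{n},\qquad b_T\to b>0,\qquad 0\le\kappa_T\to\kappa<\infty .
\end{equation}
It starts empty at time $-cT$, with $c\in[0,\infty]$. The value $c=\infty$ means stationarity and requires $\kappa>0$. The observation window is $(0,HT]$, with $H>0$ fixed. The setting of \eqref{eq:old} is $c=0$, $H=1$. The letter $C$ denotes constants that do not depend on $T$, and $T$ is always large.

\parhead{Macroscopic units.} Let $N_T(\dd u)=N(T\dd u)$, $\xi_T=n^{-2}N_T$ and $\F_{T,s}=\sigma(\xi_T|_{(-\infty,s]})$. Put
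\[
g_T(x)=nTg(Tx),\qquad k(x)=\gamma x^{-1-\gamma}.
\]
Then $\int g_T=n$. By Karamata's theorem and Potter's bounds \cite{BGT}, $g_T\to k$ pointwise and, for a fixed $\gamma'\in(\gamma,1)$,
\begin{equation}\label{eq:potter}
g_T(x)\le Cx^{-1-\gamma'}\quad(x\le1),\qquad g_T(x)\le Cx^{-1-\gamma/2}\quad(x\ge1).
\end{equation}
For bounded $Tx$ the first inequality uses the boundedness of $g$. For the Omori kernel we take $\gamma'=\gamma$. The intensity of $N_T$ is $nZ_T$, where
\[
Z_T(u)=b_T+\rho_TY_T(u),\qquad Y_T(u)=\int_{x<u}g_T(u-x)\,\xi_T(\dd x).
\]
For $s<u$, we write $Y_T^s(u)$ and $Z_T^s(u)$ when the integral is restricted to $x\le s$.

\parhead{Clusters.} We use the cluster representation of \cite{HO}. Let $\mathcal C$ be the set of macroscopic times of an event at $0$ and all its descendants. For a bounded $\phi\ge0$ on $(0,\infty)$, extended by zero, put
\[
\psi_T(r)=n\Big(1-\E\exp\Big\{-n^{-2}\sum_{x\in\mathcal C}\phi(r-x)\Big\}\Big).
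\]
Conditioning on the first generation gives
\begin{equation}\label{eq:ric}
\psi_T=n\big(1-\exp\{-n^{-2}(\phi+\rho_Tg_T*\psi_T)\}\big).
\end{equation}
Truncating generations shows that $\psi_T$ is the increasing limit of the iterates of this equation started from $0$. Given $\F_{T,s}$, the events after $s$ form independent clusters whose roots are Poisson with intensity $nZ_T^s$. Hence, for $-c\le s<u$,
\begin{equation}\label{eq:cond}
\E\Big[e^{-\int_{(s,u)}\phi(u-x)\xi_T(\dd x)}\,\Big|\,\F_{T,s}\Big]=\exp\Big\{-\int_s^uZ_T^s(t)\,\psi_T(u-t)\,\dd t\Big\}.
\end{equation}

The measure $U_T=n^{-1}\sum_{j\ge0}(\rho_Tg_T/n)^{*j}$ has Laplace transform
\[
\widehat U_T(z)=\big\{\kappa_T+\rho_Tn(1-\widehat g(z/T))\big\}^{-1}\longrightarrow\big\{\kappa+\Gamma(1-\gamma)z^\gamma\big\}^{-1}.
\]
So $U_T$ converges vaguely to $U(\dd r)=f(r)\dd r$, where $f$ is a Mittag-Leffler kernel, with $f(r)\asymp r^{\gamma-1}$ on $(0,1]$. If $\kappa>0$ the total masses converge as well. Since $\E\xi_T(\dd u)=b_TU_T[0,u+c]\,\dd u$, we have
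\begin{equation}\label{eq:mean}
\E\xi_T\le C\,\Leb\quad\text{on each half-line }(-\infty,u_0].
\end{equation}

\begin{lemma}[Macroscopic limit]\label{lem:macro}
In the vague topology, $\xi_T\Rightarrow\xi$, where $\xi$ is infinitely divisible and its law depends on $g$ only through $\gamma$. For continuous $\phi\ge0$ with compact support in $(0,\infty)$ and $u>-c$,
\begin{equation}\label{eq:laplace}
\E e^{-\int\phi(u-x)\xi(\dd x)}=\exp\Big\{-b\int_0^{u+c}\psi\Big\},\qquad \psi=f*\big(\phi-\tfrac12\psi^2\big),
\end{equation}
and $\psi_T\to\psi$ locally uniformly.
\end{lemma}

\begin{proof}
Equation \eqref{eq:ric} is equivalent to $\psi_T=U_T*(\phi-\omega_T(\psi_T))$, where $\omega_T(y)=-n^2\log(1-y/n)-ny\ge0$. Thus $0\le\psi_T\le U_T*\phi\le C_L$ on $[0,L]$. Let $\omega(y)=\min\{|y|,C_L\}^2/2$, so that $\omega_T(\psi_T)=\omega(\psi_T)+O(1/n)$ on $[0,L]$.

Choose $z$ with $C_L\widehat U(z)<1/2$. In the norm $\sup_{r\le L}e^{-zr}|\cdot|$, the map $\psi\mapsto U*(\phi-\omega(\psi))$ is a contraction on $C[0,L]$. Let $\psi$ be its fixed point. Then
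\[
\psi_T-\psi=(U_T-U)*(\phi-\omega(\psi))-U_T*(\omega(\psi_T)-\omega(\psi))+O(1/n).
\]
The first term tends to zero uniformly, because $\phi-\omega(\psi)$ is continuous and vanishes at $0$. The second has norm at most half that of $\psi_T-\psi$. So $\psi_T\to\psi$, and $0\le\psi\le C_L$.

When $c=\infty$, the tails of $\int\psi_T$ are uniformly small, since $\psi_T\le U_T*\phi$ and $(U_T)$ is tight. By \eqref{eq:cond} with $s=-c$, the Laplace functionals converge. Tightness follows from \eqref{eq:mean}. Infinite divisibility holds because the exponent is linear in $b$.
\end{proof}

From now on we fix a sequence $T\to\infty$ and use Skorokhod's representation, so that $\xi_T\to\xi$ almost surely. Every statistic is a function of $\xi_T$, so its law is unchanged. Define $Y,Z,Y^s,Z^s$ as above, with $(b,1,k,\xi)$ in place of $(b_T,\rho_T,g_T,\xi_T)$, and let $\F_s=\sigma(\xi|_{(-\infty,s]})$. Note that $Y(u)$ may be infinite.

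\begin{lemma}\label{lem:int}
If $\varphi_T\to\varphi$ in $L^1(\mathbb R)$ and all these functions vanish on some $(u_0,\infty)$, then $\int\varphi_T\,\dd\xi_T\to\int\varphi\,\dd\xi$ in probability. In particular, for $s<u$,
\[
Y_T^s(u)\to Y^s(u),\qquad \int_s^u\chi Z_T^s\,\dd t\to\int_s^u\chi Z^s\,\dd t
\]
in probability, whenever $\chi\ge0$ and $\int_s^u\chi(t)(t-s)^{-\gamma'}\dd t<\infty$.
\end{lemma}

\begin{proof}
Approximate $\varphi$ in $L^1$ by a continuous function with compact support and use \eqref{eq:mean}, which also holds for $\xi$. For the special cases, \eqref{eq:potter} shows that $\int_t^\infty|g_T-k|$ tends to zero and is at most $C(1+t^{-\gamma'})$. Now apply Fubini's theorem and dominated convergence.
\end{proof}

\section{The boundary layer and the exogenous information}\label{sec:layer}

The weight $k$ is not integrable at zero, so Lemma~\ref{lem:int} does not apply to $Y_T(u)$. In fact $\E Y_T(u)$ is of order $n$. We have to show that the most recent events contribute nothing when $Y(u)$ is finite. Put $\beta=(1+\gamma')/2<1$.

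\begin{lemma}[Barrier]\label{lem:barrier}
There is $A_0<\infty$ such that, for $0<\delta\le1$ and $\phi=\delta^{1-\gamma'}g_T$,
\[
\psi_T(r)\le A_0\,\delta^{\beta-\gamma'}r^{-\beta},\qquad 0<r\le\delta .
\]
\end{lemma}

\begin{proof}
Call the right-hand side $\bar\psi$. We have $1-e^{-y-y^2/2}\le y$ for $y\ge0$. So the iterates of \eqref{eq:ric} stay below $\bar\psi$ provided that
\[
\tfrac12\bar\psi^2\ge\phi+g_T*\bar\psi-n\bar\psi\qquad\text{on }(0,\delta].
\]
Since $\int g_T=n$, \eqref{eq:potter} gives
\begin{align*}
(g_T*\bar\psi-n\bar\psi)(r)&\le\int_0^rg_T(x)\{\bar\psi(r-x)-\bar\psi(r)\}\,\dd x\\
&\le C\bar\psi(r)\,r^{-\gamma'}\int_0^1\frac{(1-y)^{-\beta}-1}{y^{1+\gamma'}}\,\dd y .
\end{align*}
The last integral is finite. As $r\le\delta$ and $2(\beta-\gamma')=1-\gamma'$, the bound is at most $CA_0\delta^{1-\gamma'}r^{-2\beta}$. Also $\phi(r)\le C\delta^{1-\gamma'}r^{-2\beta}$, while $\bar\psi(r)^2=A_0^2\delta^{1-\gamma'}r^{-2\beta}$. Any sufficiently large $A_0$ will do.
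\end{proof}

Define
\[
J_T=\int_0^H\frac{\dd u}{Z_T(u)},\qquad J=\int_0^H\frac{\dd u}{Z(u)},\qquad Q_T=\mu_T^2\int_0^{HT}\frac{\dd t}{\lambda(t)}=b_T^2\,nJ_T .
\]

\begin{theorem}[Limit of the observed information]\label{thm:layer}
For every $u>0$, $Y_T(u)\to Y(u)$ in probability in $[0,\infty]$. Consequently $J_T\to J$ and $Q_T/n\to b^2J$ in $L^1$.
\end{theorem}

\begin{proof}
Let $0<\varepsilon<u\wedge1$. We have $Y_T(u)\ge Y_T^{u-\varepsilon}(u)\to Y^{u-\varepsilon}(u)$, and $Y^{u-\varepsilon}(u)\uparrow Y(u)$ as $\varepsilon\downarrow0$. This proves the convergence on $\{Y(u)=\infty\}$. It remains to control $W_T^\varepsilon=Y_T(u)-Y_T^{u-\varepsilon}(u)$ on $\{Y(u)\le K\}$, for fixed $K$.

\emph{Step 1 (the recent past).} Let $D_T^\varepsilon=\int_0^\varepsilon r^{-\beta}Z_T^{u-\varepsilon}(u-r)\,\dd r$. By Lemma~\ref{lem:int} it converges in probability to the same expression $D^\varepsilon$ formed with $Z^{u-\varepsilon}$. By \eqref{eq:cond} and Lemma~\ref{lem:barrier} with $\delta=1$,
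\[
\E\big[1-e^{-W_T^\varepsilon}\,\big|\,\F_{T,u-\varepsilon}\big]\le A_0D_T^\varepsilon .
\]
Hence, for all $\eta,\theta>0$,
\begin{equation}\label{eq:near}
\limsup_T\PP\big(W_T^\varepsilon>\eta,\ Y(u)\le K\big)\le\frac{A_0\theta}{1-e^{-\eta}}+\PP\big(D^\varepsilon\ge\theta,\ Y(u)\le K\big).
\end{equation}

\emph{Step 2 (averaging over the cut).} We claim that
\begin{equation}\label{eq:avg}
\int_0^{u\wedge1}D^\varepsilon\,\frac{\dd\varepsilon}{\varepsilon}\le C\,(b+Y(u)).
\end{equation}
The constant $b$ in $Z^{u-\varepsilon}$ contributes at most $Cb$. A unit mass of $\xi$ at $u-x$ contributes only when $\varepsilon\le x$. With $x_1=x\wedge1$, its contribution is at most
\[
\int_0^{x_1}r^{-\beta}k(x-r)\log\frac{x_1}{r}\,\dd r\le k(x)\int_0^1y^{-\beta}(1-y)^{-1-\gamma}\log\frac1y\,\dd y .
\]
Here we substituted $r=x_1y$ and used $x-x_1y\ge x(1-y)$. The last integral is finite because the logarithm vanishes at $y=1$. This proves \eqref{eq:avg}.

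\emph{Step 3 (conclusion).} Since $\int_0\dd\varepsilon/\varepsilon=\infty$, \eqref{eq:avg} provides a deterministic sequence $\varepsilon_j\to0$ with $\E[D^{\varepsilon_j};Y(u)\le K]\to0$. In \eqref{eq:near}, let $j\to\infty$ and then $\theta\to0$. This proves the first claim. The others follow by bounded convergence, since $Z_T\ge b_T$.
\end{proof}

We show next that $\E J>0$. For $H=1$, the coefficient $B_T=\E\int_0^1\mu_T/\lambda(Tu)\,\dd u$ of \cite{HM} therefore has the positive limit $b\,\E J$, for all parameter values. By \cite[Corollary~4.2]{HM}, the efficient Fisher information for $\log\mu$ is then asymptotic to $b^2\,\E[J]\,n$.

\section{The probability of learnability}\label{sec:prob}

Write $\Delta(s,\delta)=\int_s^{s+\delta}Z^s(t)\,\dd t$. This is the input that the baseline and the past feed into $(s,s+\delta]$. The formula for the mean of $\xi$ gives
\begin{equation}\label{eq:Dmean}
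\E\Delta(s,\delta)\le b\delta+b\,U[0,s+c]\,\frac{\delta^{1-\gamma}}{1-\gamma}.
\end{equation}

\begin{lemma}[Restart]\label{lem:restart}
There is $A=A(\gamma)$ such that, for $s\ge0$ and $0<\delta\le1$,
\[
\PP\Big(\int_s^{s+\delta}\frac{\dd u}{Z(u)}>0\ \Big|\ \F_s\Big)\ge\exp\{-A\delta^{-\gamma}\Delta(s,\delta)\}.
\]
\end{lemma}

\begin{proof}
The statement involves only $\xi$, so we may use the Omori kernel and $\gamma'=\gamma$. Let $q=\delta^{1-\gamma}$. By \eqref{eq:cond} and Lemma~\ref{lem:barrier}, for $s<u\le s+\delta$,
\[
\E[e^{-qY_T(u)}\mid\F_{T,s}]\ge\exp\Big\{-2qZ_T^s(u)-A_0\delta^{\beta-\gamma}\int_s^u\frac{Z_T^s(t)}{(u-t)^{\beta}}\,\dd t\Big\}.
\]
Average over $u$ and apply Jensen's inequality. With $A=2+A_0/(1-\beta)$,
\[
\E\Big[\frac1\delta\int_s^{s+\delta}e^{-qY_T(u)}\dd u\ \Big|\ \F_{T,s}\Big]\ge\exp\Big\{-A\delta^{-\gamma}\int_s^{s+\delta}Z_T^s\Big\}.
\]
Test this against nonnegative bounded continuous functionals of the past. By Theorem~\ref{thm:layer} and Lemma~\ref{lem:int}, it passes to the limit. Finally, $\delta^{-1}\int_s^{s+\delta}e^{-qY}$ is at most the indicator of the event in the statement.
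\end{proof}

For $\gamma>1/2$ and $c<\infty$ we use the following facts from \cite[Lemma~3.1 and Theorem~6.1]{ALP}. The square-root Volterra equation, written in resolvent form as
\begin{equation}\label{eq:sve}
V_t=b\,U[0,t+c]+\int_{-c}^tf(t-r)\sqrt{V_r}\,\dd B_r,\qquad t\ge-c,
\end{equation}
has a nonnegative weak solution. It has locally bounded moments of all orders, and its paths are H\"older continuous of every order less than $\gamma-1/2$. Its Laplace functional is \eqref{eq:laplace}. Hence $\xi(\dd t)=V_t\,\dd t$, and $Y(u)=\infty$ whenever $V_u>0$.

\begin{theorem}[Fixed windows]\label{thm:prob}
\begin{enumerate}
\item[(i)] In all cases $\PP(J>0)\ge e^{-Cb}>0$, where $C$ does not depend on $b$.
\item[(ii)] If $c=0$ or $\gamma\le1/2$, then $J>0$ almost surely, for every $H>0$.
\item[(iii)] If $c>0$, $\gamma>1/2$ and $\kappa>0$, then $\PP(J=0)>0$ for every $H>0$. Moreover there is $C$ such that
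\[
e^{-CH}\le\PP(J=0)\le Ce^{-H/C}\qquad\text{for all }H\ge1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part (i).} Use Lemma~\ref{lem:restart} with $s=0$ and $\delta=H\wedge1$, then Jensen's inequality and \eqref{eq:Dmean}.

\emph{Part (ii).} If $c=0$, then $\Delta(0,\delta)=b\delta$, and we let $\delta\to0$. If $\gamma\le1/2$, take $\delta_j=2^{-j}$. By \eqref{eq:Dmean} the variables $\delta_j^{-\gamma}\Delta(H-\delta_j,\delta_j)$ have bounded means, so their lower limit is finite almost surely. Thus $\limsup_j\PP(J>0\mid\F_{H-\delta_j})>0$ almost surely. By L\'evy's zero--one law, these conditional probabilities converge to $\one_{\{J>0\}}$.

\emph{Part (iii), lower bound.} Let $u\ge0$. By \eqref{eq:laplace}, $\xi$ stochastically dominates the limit process started at $u-(c\wedge1)$. That process has a continuous density with positive mean at $u$. So there are $\eta,p>0$, independent of $u$, such that $\xi\ge\eta\,\Leb$ on $[u,u+\eta]$ with probability at least $p$.

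These events are increasing. An infinitely divisible random measure is a deterministic measure plus the sum of the points of a Poisson process of measures \cite[Chapter~3]{Kal}. Increasing events of a Poisson process are positively correlated, by the Harris--FKG inequality \cite[Chapter~20]{LP}. Hence $\xi\ge\eta\,\Leb$ on $[0,H]$ with probability at least $p^{\lceil H/\eta\rceil}$. On this event $J=0$.

\emph{Part (iii), upper bound.} We may assume $H\ge2$. Let $m=\lfloor H\rfloor-1$ and $s\in[0,1]$. Apply Lemma~\ref{lem:restart} successively on the intervals $(s+j,s+j+1]$, together with $1-y\le e^{-y}$, to get
\[
\E\Big[\one_{\{J=0\}}\exp\sum_{j=0}^{m-1}e^{-A\Delta(s+j,1)}\Big]\le1 .
\]
Integrate over $s$ and use Jensen's inequality twice. With $\bar\Delta=m^{-1}\int_0^m\Delta(s,1)\,\dd s$, this gives
\[
\PP(J=0,\ \bar\Delta\le K)\le\exp\{-me^{-AK}\}.
\]
By Fubini's theorem, $m\bar\Delta=bm+\int\varphi_m\,\dd\xi$, where $0\le\varphi_m\le(1-\gamma)^{-1}$ and $\int\varphi_m=m/(1-\gamma)$. By Chernoff's bound, $\PP(\bar\Delta>K)\le e^{-m}$ for large $K$ once we prove that
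\begin{equation}\label{eq:expmom}
\log\E e^{\int\varphi\,\dd\xi}\le C\int\varphi\qquad\text{for }0\le\varphi\le\kappa^2/4 .
\end{equation}
The Poisson exponential formula and $e^y-1\le ye^y$ give
\[
\log\E e^{\int\varphi\,\dd\xi_T}\le b_Tn^{-1}\,\E\big[|\mathcal C|\,e^{\kappa^2|\mathcal C|/(4n^2)}\big]\int\varphi .
\]
The cluster size has the Borel law
\[
\PP(|\mathcal C|=j)=\frac{e^{-\rho_Tj}(\rho_Tj)^{j-1}}{j!}\le Cj^{-3/2}e^{-j\kappa_T^2/(2n^2)}.
\]
So the expectation is at most $C\sum_jj^{-1/2}e^{-j\kappa^2/(5n^2)}\le Cn$. Fatou's lemma yields \eqref{eq:expmom}.
\end{proof}

For $\gamma>1/2$, the event $\{J>0\}$ has a simple description.

\begin{theorem}[One zero suffices]\label{thm:dich}
Let $\gamma>1/2$, $\kappa>0$ and $0<c<\infty$. Almost surely, $J>0$ if and only if $V$ has a zero in $[0,H]$.
\end{theorem}

\begin{proof}
If $V$ has no zero, then $J=0$. For the converse, put $\alpha=2\gamma-1$.

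\emph{Step 1 (conditional laws).} By Lemmas~\ref{lem:macro} and~\ref{lem:int}, formula \eqref{eq:cond} holds for $\xi$, with $\F_s$, $Z^s$ and $\psi$. This has two consequences.

First, the martingales $s\mapsto\E[e^{-\int\phi(u-x)\xi(\dd x)}\mid\F_s]$ are continuous. Their terminal values are total in $L^2$. By Doob's inequality, every square-integrable martingale of $(\F_s)$ has a continuous version, and we may pass to the usual augmentation.

Second, the term linear in $\phi$ gives
\[
F(s,t):=\E[V_t\mid\F_s]=\int_s^tf(t-r)Z^s(r)\,\dd r .
\]
In particular,
\begin{equation}\label{eq:Flow}
F(s,s+\delta)\ge C^{-1}\delta^{\gamma-1}\Delta(s,\delta),\qquad \delta\le1 .
\end{equation}
The martingale $\int\sqrt V\dd B$ is recovered from the past of $V$ by deconvolution of \eqref{eq:sve}. Hence $s\mapsto F(s,t)$ is a martingale with bracket $\int^sf(t-r)^2V_r\,\dd r$.

Call a pair $(s,\delta)$ \emph{low} if $F(s,s+\delta)<K\delta^\alpha$, where $K$ is chosen below. By \eqref{eq:Flow} and Lemma~\ref{lem:restart}, there is $p_0=p_0(K)>0$ such that, for $s\ge0$,
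\begin{equation}\label{eq:low}
\PP\Big(\int_s^{s+\delta}\frac{\dd u}{Z}>0\ \Big|\ \F_s\Big)\ge p_0\qquad\text{on }\{(s,\delta)\text{ is low}\}.
\end{equation}

\emph{Step 2 (every zero is approached by low pairs).} Fix $j$ with $2^{-j}\le c\wedge1$, and fix $t\in[0,H]$. For $i\ge j$ put
\[
F_i=F(t-2^{-i},t),\qquad x_i=2^{i\alpha}F_i,\qquad G_i(t)=\{x_j,\dots,x_i\ge K\}.
\]
Let $\delta=2^{-i}$ and $I=(t-\delta,t-\delta/2]$. The increment $F_{i+1}-F_i$ has bracket at most $C\delta^{2\gamma-2}\xi(I)$. By \eqref{eq:Flow},
\[
F_{i+1}\ge C^{-1}\delta^{\gamma}k(\delta)\,\xi(I).
\]
So the bracket is at most $C_1\delta^\alpha F_{i+1}$. Bernstein's inequality for continuous martingales gives, for $0<y<1$,
\[
\PP\big(F_{i+1}\le(1-y)F_i\mid\F_{t-\delta}\big)\le e^{-y^2x_i/(2C_1)} .
\]
Let $p=16/\alpha$. Choose $y$ with $(1-y)^{-p}\le3/2$, and then $K$ with
\[
\sup_{x\ge K}\,(2x/K)^pe^{-y^2x/(2C_1)}\le\tfrac12 .
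\]
On $G_{i+1}(t)$ we have $F_i/F_{i+1}\le2x_i/K$. Therefore
\[
\E[F_{i+1}^{-p};G_{i+1}(t)]\le2\,\E[F_i^{-p};G_i(t)],\qquad\text{and so}\qquad \E[F_i^{-p};G_i(t)]\le C_j2^i .
\]
By the Burkholder--Davis--Gundy inequality, $V_t-F_i$ is $O(2^{-i\alpha/2})$ in every $L^q$. Markov's inequality now gives, uniformly in $t$,
\[
\PP\big(V_t\le2^{-i\alpha/4},\ G_i(t)\big)\le C_j2^{-3i}.
\]
By the Borel--Cantelli lemma, almost surely and for all large $i$, the event $G_i(t)$ fails at every $t\in2^{-i}\mathbb Z\cap[0,H]$ where $V_t\le2^{-i\alpha/4}$.

If $V_{t_0}=0$, H\"older continuity shows that the last such grid point before $t_0$ satisfies this inequality for large $i$. As $j$ is arbitrary, every zero $t_0\in(0,H]$ is the limit of times $s$ of low pairs $(s,\delta)$ with dyadic rational coordinates and $s+\delta\le t_0$.

\emph{Step 3 (a zero--one argument).} Let $\sigma=\inf\{t>0:\int_0^t\dd u/Z>0\}$, so that $\{J>0\}=\{\sigma<H\}$. For $a>0$ let $\zeta$ be the first zero of $V$ in $[a,\infty)$. Let $t\le H$ be dyadic or equal to $H$. By \eqref{eq:low}, Step~2 and the continuity of the martingale $\PP(\sigma<t\mid\F_s)$,
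\[
\PP(\sigma<t\mid\F_\zeta)\ge p_0\qquad\text{on }\{\zeta\le t\}.
\]
Apply this with the $\F_\zeta$-measurable times $t_i=H\wedge2^{-i}\lceil2^i\zeta\rceil$ and let $i\to\infty$. We get $\PP(\sigma\le\zeta,\ \sigma<H\mid\F_\zeta)\ge p_0$ on $\{\zeta\le H\}$. The event $\{\sigma\le\zeta,\ \sigma<H\}$ belongs to $\F_\zeta$, so it occurs almost surely on $\{\zeta\le H\}$. Letting $a\to0$, a zero in $(0,H]$ forces $J>0$.

\emph{Step 4 (the left endpoint).} We have $\PP(V_t=0)=\exp\{-b\int_0^{t+c}\bar\Psi\}$ for a locally integrable function $\bar\Psi$; see \cite{FGW} and the proof of \cite[Lemma~5.1]{HM}. This probability is continuous in $t$. By path continuity, $\PP(V_0>0,V_t=0)\to0$ as $t\downarrow0$. Hence $\PP(V_0=0,V_t>0)\to0$ too. So a zero at $0$ is almost surely accompanied by a zero in $(0,H]$.
\end{proof}

\begin{corollary}[No intermediate regime]\label{cor:dich}
Take the kernel and scaling of \cite{HM}, with $0<c<\infty$. If $V$ has a zero in $[0,H]$, then $Q_T/T^\gamma\to b^2J>0$. Otherwise $Q_T\to b^2\int_0^H\dd u/V_u<\infty$. Both limits hold in probability, and both cases have positive probability.
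\end{corollary}

\begin{proof}
For this kernel the processes $Z_T/n$ are tight in the Skorokhod space, with continuous limit points \cite[Theorem~2.6]{HXZ}. Their integrals converge to those of $V$, so $Z_T/n\to V$ uniformly on $[0,H]$ in probability. Now use Theorems~\ref{thm:layer}, \ref{thm:prob} and~\ref{thm:dich}.
\end{proof}

\section{Estimating the exogenous rate}\label{sec:estimation}

Let $G(t)=\int_{s<t}g(t-s)N(\dd s)$ and fix $r_0\in(0,1)$. As in \cite{HM}, $(\hat\mu_T,\hat\rho_T)$ is a maximiser over $[0,\infty)\times[r_0,1]$ of the concave function
\[
\ell_T(m,r)=\sum_{t_i\in(0,HT]}\log(m+rG(t_i))-\int_0^{HT}(m+rG(t))\,\dd t .
\]
For $c>0$ this is the likelihood conditional on the past. Let $\Lambda_T(h,l)$ be the increment of $\ell_T$ when $(b_T,\kappa_T)$ is replaced by $(b_T+h/\sqrt n,\kappa_T+l)$. Let $\PP_T^h$ be the law under which the baseline is changed in this way on the window only. Its density is $e^{\Lambda_T(h,0)}$ \cite{Jacod}.

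With $\widetilde N_T(\dd u)=N_T(\dd u)-nZ_T(u)\dd u$, put
\[
S_T=\frac1{\sqrt n}\int_{(0,H]}\frac{\dd\widetilde N_T}{Z_T},\qquad M_T=\frac{\widetilde N_T(0,H]}n,\qquad X_T=\xi_T(0,H].
\]
For the limit, put $X=\xi(0,H]$ and
\[
M=\kappa X-bH+\int\Theta\,\dd\xi,\qquad \Theta(x)=(H-x)^{-\gamma}\one_{\{x<H\}}-(-x)^{-\gamma}\one_{\{x<0\}}.
\]

\begin{proposition}[Limit experiment]\label{prop:lamn}
Uniformly for $(h,l)$ in compact sets,
\begin{equation}\label{eq:laq}
\Lambda_T(h,l)=hS_T-\tfrac12h^2J_T-lM_T-\tfrac12l^2X_T+o_P(1).
\end{equation}
Moreover $(J_T,M_T,X_T)\to(J,M,X)$ in probability, $X>0$ almost surely, and
\[
(\xi_T,S_T)\Rightarrow(\xi,\sqrt J\,\NN),
\]
where $\NN$ is standard normal and independent of $\xi$.
\end{proposition}

\begin{proof}
\emph{Step 1 (expansion).} The variables $S_T$ and $M_T$ are bounded in $L^2$. Since $Y_T=(Z_T-b_T)/\rho_T$, the relative change of the intensity is
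\[
\chi=\frac{h'}{\sqrt n\,Z_T}-\frac{l'}n,\qquad h'=h+\frac{lb_T}{\rho_T\sqrt n},\qquad l'=\frac l{\rho_T}.
\]
It is uniformly $O(n^{-1/2})$. With integrals over $(0,H]$,
\[
\Lambda_T=\int\chi\,\dd\widetilde N_T-\tfrac12\{1+O(n^{-1/2})\}\int\chi^2\,\dd N_T .
\]
The first integral equals $h'S_T-l'M_T$. The second equals
\[
\frac{h'^2}n\int\frac{\dd N_T}{Z_T^2}-\frac{2h'l'}{n^{3/2}}\int\frac{\dd N_T}{Z_T}+l'^2X_T .
\]
Here $\E\int Z_T^{-1}\dd N_T=nH$. Also
\begin{equation}\label{eq:bracket}
\frac1n\int\frac{\dd N_T}{Z_T^2}=J_T+O_P(n^{-1/2}),
\end{equation}
because the difference is a martingale with variance at most $H/(nb_T^3)$. This proves \eqref{eq:laq}.

\emph{Step 2 (the endogenous direction).} Let $\bar g_T(x)=\int_x^\infty g_T$, and define $\Theta_T$ like $\Theta$, with $\bar g_T(x)$ in place of $x^{-\gamma}$. Fubini's theorem gives
\[
M_T=nX_T-\int_0^HZ_T\,\dd u=\kappa_TX_T-b_TH+\rho_T\int\Theta_T\,\dd\xi_T .
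\]
By \eqref{eq:potter},
\begin{equation}\label{eq:eT}
e_T:=\int_0^H\int_t^\infty|g_T(x)-k(x)|\,\dd x\,\dd t\to0 ,
\end{equation}
and $\|\Theta_T-\Theta\|_1\le2e_T$. So $(M_T,X_T)\to(M,X)$ by Lemma~\ref{lem:int}.

On $\{X=0\}$ we have $M\le-bH$, since $\Theta\le0$ on $(-\infty,0)$. The martingale $n^{-1}\widetilde N_T(0,u]$ has quadratic variation $\xi_T(0,u]$. Stopping it when this exceeds $\eta$ gives
\[
\PP(|M_T|>bH/2,\ X_T<\eta)\le4(\eta+n^{-2})/(bH)^2 .
\]
Letting $T\to\infty$ and then $\eta\to0$ shows that $\PP(X=0)=0$.

\emph{Step 3 (mixed normality).} For $l=0$, the variable $e^{2\Lambda_T(h,0)}$ is the terminal value of a nonnegative local martingale started at one, multiplied by $\exp\{\int\chi^2nZ_T\,\dd u\}=e^{h^2J_T}$. Hence
\begin{equation}\label{eq:L2}
\E e^{2\Lambda_T(h,0)}\le e^{h^2H/b_T}.
\end{equation}
Let $h\ge0$. Under $\PP_T^h$, the measure $\xi_T$ is the sum of an unperturbed copy and of independent clusters rooted at rate $h\sqrt n$ in $(0,H]$. These clusters have expected mass $O(n^{-1/2})$ on compact sets. So $\xi_T\Rightarrow\xi$ under $\PP_T^h$ as well.

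Let $(\xi,S)$ be any weak limit point of $(\xi_T,S_T)$. By \eqref{eq:laq}, \eqref{eq:L2} and Theorem~\ref{thm:layer}, for every bounded continuous $\Psi$,
\[
\E\big[\Psi(\xi)\,e^{hS-h^2J/2}\big]=\lim_T\E\big[\Psi(\xi_T)\,e^{\Lambda_T(h,0)}\big]=\E\Psi(\xi).
\]
Thus $\E[e^{hS}\mid\xi]=e^{h^2J/2}$ for all $h\ge0$. A moment generating function on an interval determines the law. So, given $\xi$, the variable $S$ is centred normal with variance $J$.
\end{proof}

Since $\xi_T\to\xi$ almost surely, the last convergence is stable with respect to $\xi$. It therefore persists under conditioning on $\{J>0\}$. Define the observable normalisation
\[
\hat Q_T=\sum_{t_i\in(0,HT]}\frac{\hat\mu_T^2}{(\hat\mu_T+\hat\rho_TG(t_i))^2}.
\]

\begin{theorem}[Limit law of the joint estimator]\label{thm:main}
Along \eqref{eq:scaling}, under $\PP(\,\cdot\mid J>0)$ and jointly with $\xi_T\to\xi$,
\[
\Big(\sqrt n\,\Big(\frac{\hat\mu_T}{\mu_T}-1\Big),\ n(1-\hat\rho_T)\Big)\Rightarrow\Big(\frac{\NN}{b\sqrt J},\ \frac{(bH-\int\Theta\,\dd\xi)^+}{\xi(0,H]}\Big),
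\]
where $\NN$ is standard normal and independent of $\xi$. Under the same measure, $\hat Q_T/Q_T\to1$ in probability and
\[
\hat Q_T^{1/2}\Big(\frac{\hat\mu_T}{\mu_T}-1\Big)\Rightarrow\NN .
\]
If $c=0$ or $\gamma\le1/2$, no conditioning is needed.
\end{theorem}

\begin{proof}
We use the standard concavity argument \cite{HP}. Let $(\hat h,\hat l)$ be the local coordinates of the estimator. On each compact set, the constraints reduce to $l\ge-\kappa_T$ for large $T$.

Work on the event $\{J_T\wedge X_T\ge\eta\}$. On the half-plane $l\ge-\kappa_T$, the quadratic function in \eqref{eq:laq} is maximal at
\[
(h_T^*,l_T^*)=\big(S_T/J_T,\ \max\{-M_T/X_T,-\kappa_T\}\big),
\]
which is bounded in probability. At distance $\varepsilon$ from this point, within the half-plane, the quadratic function is smaller by at least $\eta\varepsilon^2/2$. By \eqref{eq:laq}, outside an event of vanishing probability, $\Lambda_T$ is also smaller at all such points than at $(h_T^*,l_T^*)$. By concavity, every maximiser of $\Lambda_T$ then lies within $\varepsilon$ of $(h_T^*,l_T^*)$.

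Let $\eta\to0$ and apply Proposition~\ref{prop:lamn}. On $\{J>0\}$,
\[
\hat h\Rightarrow\NN/\sqrt J,\qquad \kappa_T+\hat l\to(\kappa-M/X)^+ .
\]
This is the first claim, because $\sqrt n(\hat\mu_T/\mu_T-1)=\hat h/b_T$.

The ratio of the fitted to the true intensity is $1+O_P(n^{-1/2})$, uniformly on the window. So $\hat Q_T=b_T^2\{1+o_P(1)\}\int Z_T^{-2}\dd N_T$, and \eqref{eq:bracket} gives $\hat Q_T/Q_T\to1$. Finally, $Q_T^{1/2}(\hat\mu_T/\mu_T-1)=\sqrt{J_T}\,\hat h$. The last sentence of the theorem follows from Theorem~\ref{thm:prob}(ii).
\end{proof}

The next bound applies to all estimators, including those that know $\rho_T$.

\begin{theorem}[Optimality]\label{thm:opt}
Let $\tilde b_T$ be any $\F_{T,H}$-measurable estimator. For every $x>0$,
\[
\lim_{K\to\infty}\limsup_{T}\inf_{|h|\le K}\PP_T^h\Big(\sqrt n\,\Big|\tilde b_T-b_T-\frac h{\sqrt n}\Big|\le x\Big)\le\PP\big(|\NN|\le x\sqrt J\big).
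\]
For $c=0$, the joint maximum likelihood estimator $T\hat\mu_T/n$ attains equality.
\end{theorem}

\begin{proof}
Let $\pi$ be the centred normal density with variance $\tau^2$. The infimum, multiplied by $\int_{-K}^K\pi$, is at most
\[
\E\sup_y\int_{[-K,K]\cap[y-x,y+x]}e^{\Lambda_T(h,0)}\pi(h)\,\dd h .
\]
Write $S=\sqrt J\NN$. By Proposition~\ref{prop:lamn} and \eqref{eq:L2}, the upper limit of this expression is at most
\[
\E\sup_y\int_{y-x}^{y+x}e^{hS-h^2J/2}\pi(h)\,\dd h=\PP\big(|\NN|\le x\sqrt{J+\tau^{-2}}\big).
\]
The equality holds because the integrand is proportional to a normal density with variance $(J+\tau^{-2})^{-1}$, and its total mass has conditional mean one given $\xi$. Let $K\to\infty$ and then $\tau\to\infty$.

For $c=0$ and bounded $h_T$, the law $\PP_T^{h_T}$ is that of the model \eqref{eq:scaling} with $b_T+h_T/\sqrt n\to b$. Theorem~\ref{thm:main} applies to it and gives equality.
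\end{proof}

Letting $x\to\infty$ shows that no estimator achieves the rate $\sqrt n$, locally uniformly, with probability larger than $\PP(J>0)$.

\section{Stationary records without the pre-sample history}\label{sec:stationary}

Now let $c=\infty$, and suppose that only the events in $(0,HT]$ are observed. The hidden past adds to the intensity a term of the same order as the baseline. In the limit this term is an analytic function of time. Its values on a set of positive measure determine its decay at infinity, and that decay reveals the long-run event rate $b/\kappa$.

\begin{theorem}[Learning both parameters]\label{thm:stat}
There is an estimator $(\tilde\mu_T,\tilde\rho_T)$, depending only on $g$ and the events in $(0,HT]$, with the following property. Along every sequence \eqref{eq:scaling} with $c=\infty$,
\[
\frac{\tilde\mu_T}{\mu_T}\to1,\qquad\frac{1-\tilde\rho_T}{1-\rho_T}\to1\qquad\text{in probability on }\{J>0\}.
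\]
For $\gamma\le1/2$ both parameters are therefore consistently estimable, uniformly for $(b,\kappa)$ in compact subsets of $(0,\infty)^2$.
\end{theorem}

\begin{proof}
For a triple $\vartheta=(b',m',\nu')$, where $b',m'\ge0$ and $\nu'$ is a measure on $[0,\infty)$, put
\[
\Phi^\vartheta(u)=b'+\int k(u+x)\,\nu'(\dd x).
\]
The true triple is $\vartheta_T=(b_T,m_T,\nu_T)$, where $m_T=b_T/\kappa_T$ and $\nu_T$ is the reflection of $\xi_T|_{(-\infty,0]}$.

\emph{Step 1 (an estimating equation).} The function $Y_T^\circ=Y_T-Y_T^0$ is observable on $(0,H]$. So are
\[
w_T(u)=\frac{u^2}{1+Y_T^\circ(u)},\qquad R_T(t)=\frac1n\int_{(0,t]}w_T\,\dd N_T-\int_0^tw_TY_T^\circ\,\dd u .
\]
We have
\[
R_T(t)-\int_0^tw_T(b_T+Y_T^0)\,\dd u=\frac1n\int_{(0,t]}w_T\,\dd\widetilde N_T-\frac{\kappa_T}n\int_0^tw_TY_T\,\dd u .
\]
Both $w_TY_T$ and $w_T^2Z_T$ have bounded means on $(0,H]$. By Doob's inequality, the right-hand side is $O_P(n^{-1/2})$ uniformly in $t\le H$. Replacing $g_T$ by $k$ in $Y_T^0$ costs $O_P(e_T)$, with $e_T$ as in \eqref{eq:eT}. Define
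\[
r_T(\vartheta)=\sup_{t\le H}\Big|R_T(t)-\int_0^tw_T\Phi^\vartheta\,\dd u\Big|,\qquad\varepsilon_T=(n^{-1/2}+e_T)^{1/2}.
\]
Then $\varepsilon_T\to0$ and $\PP(r_T(\vartheta_T)<\varepsilon_T)\to1$.

\emph{Step 2 (compact classes).} For $L\in\mathbb N$, let $\mathcal K_L$ be the set of triples with $b',m'\le L$ and
\[
|\nu'[0,x]-m'x|\le L(1+x)^{3/4}\qquad\text{for all }x\ge0 .
\]
With the vague topology on $\nu'$, this is a compact metrisable set. On it, $u^2\Phi^\vartheta(u)\le C_L$ for $u\le H$, and the map $\vartheta\mapsto u^2\Phi^\vartheta$ is continuous into $L^1(0,H)$.

We have $\E\nu_T[0,x]=m_Tx$. Since $\E|\mathcal C|^2=(1-\rho_T)^{-3}$, the cluster representation gives $\operatorname{Var}\nu_T[0,x]\le b_Tx/\kappa_T^3$. Apply Chebyshev's inequality at the points $x=j^4$, $j\ge1$, and use monotonicity between them. For large $L$ we get
\[
\PP(\vartheta_T\notin\mathcal K_L)\le CL^{-2}\sum_jj^{-2}.
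\]

\emph{Step 3 (identifiability).} For $\vartheta\in\mathcal K_L$, the function $\Phi^\vartheta$ is real analytic on $(0,\infty)$. Integration by parts gives
\[
\Phi^\vartheta(u)=b'+m'u^{-\gamma}+O(u^{-\gamma-1/4}),\qquad u\to\infty .
\]
So its values on any set of positive measure determine $(b',m')$.

Let $w(u)=u^2/(1+Y^\circ(u))$, where $Y^\circ(u)=\int_{(0,u)}k(u-x)\xi(\dd x)$. Since $Y^0(u)<\infty$ for $u>0$, the set $\{w>0\}$ has positive measure exactly when $J>0$. On this event, compactness shows that for every $\eta>0$
\[
d_{L,\eta}:=\inf\ \sup_{t\le H}\Big|\int_0^tw\,(\Phi^\vartheta-\Phi^{\vartheta'})\,\dd u\Big|>0 .
\]
The infimum is over pairs in $\mathcal K_L$ whose first two coordinates are at distance at least $\eta$. Moreover, by Theorem~\ref{thm:layer} and Lemma~\ref{lem:int}, $\int_0^H|w_T-w|u^{-2}\dd u\to0$ in probability.

\emph{Step 4 (the estimator).} Fix a dense sequence in each $\mathcal K_L$. Take the least $L$ for which some term of the sequence satisfies $r_T(\vartheta)<\varepsilon_T$, and let $\tilde\vartheta=(\tilde b,\tilde m,\tilde\nu)$ be the first such term. Set
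\[
\tilde\mu_T=\tilde b\,n/T,\qquad 1-\tilde\rho_T=\tilde b/(\tilde m\,n),
\]
with arbitrary values if these are undefined.

Suppose that $\vartheta_T\in\mathcal K_L$ and $r_T(\vartheta_T)<\varepsilon_T$. By continuity of $r_T$, the triple $\tilde\vartheta$ exists and lies in $\mathcal K_L$. Furthermore,
\[
\sup_{t\le H}\Big|\int_0^tw\,(\Phi^{\tilde\vartheta}-\Phi^{\vartheta_T})\,\dd u\Big|\le2\varepsilon_T+C_L\int_0^H\frac{|w_T-w|}{u^2}\,\dd u .
\]
The right-hand side tends to zero in probability. By Step~3,
\[
\limsup_T\PP\big(|(\tilde b,\tilde m)-(b_T,m_T)|\ge\eta,\ J>0\big)\le C/L^2 .
\]
Let $L\to\infty$. For $\gamma\le1/2$ we have $J>0$ almost surely, and consistency along all convergent parameter sequences gives uniformity on compact sets.
\end{proof}

\begin{remark}[Conditional and unconditional information]
Let $\kappa'\ne\kappa$, with $b$ fixed, and consider the observable event
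\[
\Big\{\int_0^Hw_T>\delta,\quad|n(1-\tilde\rho_T)-\kappa|<|\kappa-\kappa'|/2\Big\}.
\]
Its probability tends to zero under $\kappa'$. Under $\kappa$, its lower limit is at least $\PP(\int w>\delta)$. So the total variation distance between the two laws of the record has lower limit at least $\PP(J>0)>0$, however close $\kappa'$ is to $\kappa$.

Hence the Kullback--Leibler bound of \cite[Theorem~2.2]{HM} has no stationary analogue. Nor does the bound on the conditional Fisher information for $\kappa$ pass to the record alone, as \cite[Remark~4.6(i)]{HM} suggests. Discarding the past does reduce the information in the pair formed by the past and the record. But the conditional information leaves out the contribution of the past itself, which is infinite.
\end{remark}

\section{Discussion}\label{sec:discussion}

The window contains about $bHn$ immigrants, and a statistician who could identify them would estimate $\mu$ at rate $\sqrt n$. Theorem~\ref{thm:main} shows that the same rate is available without this knowledge, although immigrants form a vanishing fraction of the events. Only the random fraction $bJ/H$ of their information is retained. Not knowing the branching ratio causes no further loss. After an empty start the limit law of its estimate is explicit, and in stationarity the hidden past makes the relative margin identifiable.

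Three points are not settled here. First, Theorem~\ref{thm:stat} gives no rate. Its proof rests on analytic continuation, and we expect the best rate to be logarithmic. Second, Theorem~\ref{thm:dich} is proved only for finite burn-in, and Corollary~\ref{cor:dich} only for the Omori kernel. Third, as in \cite{HM}, the kernel shape is assumed known.

\begin{thebibliography}{99}
\bibitem{AJ} E. Abi Jaber, Weak existence and uniqueness for affine stochastic Volterra equations with $L^1$-kernels, Bernoulli 27 (2021) 1583--1615.
\bibitem{ALP} E. Abi Jaber, M. Larsson, S. Pulido, Affine Volterra processes, Ann. Appl. Probab. 29 (2019) 3155--3200.
\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, Regular Variation, Cambridge University Press, 1987.
\bibitem{BJ} A. Bourdon, T. Jeannin, Moments in rough Bergomi and boundary attainment in rough Heston, arXiv:2606.07482 (2026).
\bibitem{CY} S. Clinet, N. Yoshida, Statistical inference for ergodic point processes and application to limit order book, Stochastic Process. Appl. 127 (2017) 1800--1839.
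\bibitem{FGW} M. Friesen, S. Gerhold, K. Wiedermann, Boundary behaviour of the Volterra square-root process, arXiv:2606.07290 (2026).
\bibitem{HO} A. G. Hawkes, D. Oakes, A cluster process representation of a self-exciting process, J. Appl. Probab. 11 (1974) 493--503.
\bibitem{HM} M. Herrera-Mar\'in, Learning the exogenous rate but not the distance to criticality in nearly unstable heavy-tailed Hawkes processes, arXiv:2609.38268 (2026).
\bibitem{HP} N. L. Hjort, D. Pollard, Asymptotics for minimisers of convex processes, preprint (1993), arXiv:1107.3806.
\bibitem{HXZ} U. Horst, W. Xu, R. Zhang, Convergence of heavy-tailed Hawkes processes and the microstructure of rough volatility, arXiv:2312.08784 (2023).
\bibitem{Huber} F. Huber, Pathwise non-uniqueness of the rough CIR and the rough Heston model, arXiv:2612.01310 (2026).
\bibitem{Jacod} J. Jacod, Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales, Z. Wahrsch. Verw. Gebiete 31 (1975) 235--253.
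\bibitem{JR} T. Jaisson, M. Rosenbaum, Rough fractional diffusions as scaling limits of nearly unstable heavy tailed Hawkes processes, Ann. Appl. Probab. 26 (2016) 2860--2882.
\bibitem{Jeg} P. Jeganathan, On the asymptotic theory of estimation when the limit of the log-likelihood ratios is mixed normal, Sankhy\=a Ser. A 44 (1982) 173--212.
\bibitem{JuR} P. Jusselin, M. Rosenbaum, No-arbitrage implies power-law market impact and rough volatility, Math. Finance 30 (2020) 1309--1336.
\bibitem{Kal} O. Kallenberg, Random Measures, Theory and Applications, Springer, 2017.
\bibitem{LP} G. Last, M. Penrose, Lectures on the Poisson Process, Cambridge University Press, 2017.
\bibitem{LCY} L. Le Cam, G. L. Yang, Asymptotics in Statistics: Some Basic Concepts, 2nd ed., Springer, 2000.
\bibitem{Neuman} E. Neuman, Pathwise nonuniqueness in the rough Heston model, arXiv:2612.02277 (2026).
\bibitem{Overbeck} L. Overbeck, Estimation for continuous branching processes, Scand. J. Statist. 25 (1998) 111--126.
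\bibitem{Phillips} P. C. B. Phillips, Towards a unified asymptotic theory for autoregression, Biometrika 74 (1987) 535--547.
\bibitem{WW} C. Z. Wei, J. Winnicki, Estimation of the means in the branching process with immigration, Ann. Statist. 18 (1990) 1757--1773.
\bibitem{XZ} J. Xiong, J. Zheng, Pathwise nonuniqueness for fractional Volterra equations in the subcritical regime, arXiv:2612.05782 (2026).
\bibitem{Zit} G. \v{Z}itkovi\'c, A superprocess-based approach to rough CIR processes and Feller random measures, arXiv:2610.05675 (2026).
\end{thebibliography}
\end{document}
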